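# A Short Proof of the 2/3-approximation for Maximin Share Allocations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the approximation of maximin shares for indivisible goods and additive valuations. Amanatidis, Markakis, Nikzad and Saberi proved that, for every constant $\varepsilon>0$, one can give each agent $2/3-\varepsilon$ of her maximin share in polynomial time. We give a short, self-contained proof, with $\varepsilon=0$ and a strongly polynomial running time. After the standard sorting step, each agent gets a fixed threshold from an explicit formula, and the goods are handed out in one pass under one rule. A counting argument shows that the thresholds are high enough, and an averaging argument shows that the goods do not run out. There are no reduction rules, no rescaling of valuations and no induction over smaller instances. Changing one constant gives the ratio $2n/(3n-1)$ for $n$ agents.

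## 1 Introduction

We consider a basic question in the fair division of indivisible goods: how much value can be promised to each of $n$ agents? A $1/n$ fraction of the total is too much to ask, since one good may carry all the value. Budish (2011) proposed a weaker benchmark, the *maximin share*. It is the largest value that an agent can reach in all bundles at once when she splits the goods into $n$ bundles herself.

Procaccia and Wang (2014) showed that this benchmark cannot always be met for all agents, but that two thirds of it can. Their algorithm is efficient when $n$ is constant. The main theorem of Amanatidis et al. (2017, Theorem 4.1) lifts this restriction: for every constant $\varepsilon>0$, a $(2/3-\varepsilon)$-approximation can be computed in polynomial time for arbitrary $n$. Its proof combines a recursive matching procedure, the approximation scheme of Woeginger (1997), and the technical density balance lemma of Procaccia and Wang.

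**Contribution:** We prove this guarantee, without the loss of $\varepsilon$, using a different algorithm. In Section 3 we write down a number $\beta_i$ for each agent $i$ and show that it is at least her maximin share. In Section 4 we show that one pass of bag filling gives every agent $\frac23\beta_i$. The whole proof consists of Lemmas 3.1, 3.3 and 4.2, the first of which is the standard sorting step. No outside result is used.

The new element is the choice of $\beta_i$. Earlier bag-filling proofs of this guarantee first give away valuable single goods and pairs. They must then show that the maximin shares survive each such step, and update their estimates of these shares. The number $\beta_i$ allows for such bundles in advance, so this whole phase disappears from both the algorithm and the analysis.

**Related Work:** Several other proofs of the $2/3$ guarantee are known. Barman and Krishnamurthy (2020) obtain $2n/(3n-1)$ by eliminating envy cycles, with an analysis based on majorization. Kurokawa et al. (2018) also use the envy graph, after several preprocessing steps. The simplest proof we know of, and the closest to ours, is that of Garg et al. (2019). We compare the two in Section 4.

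We borrow the following ideas. The sorting step is due to Bouveret and Lemaître (2016). Bag filling was applied to maximin shares by Ghodsi et al. (2018). Starting each bag with one top good, and bounding its value by $\frac23+\frac13$, comes from Garg et al. (2019). Our bundles have the nested shape used by Babaioff and Feige (2022), whose *nested share* is an optimum over such partitions and also achieves $2n/(3n-1)$. Bag filling without reduction rules has been used for ordinal approximations of the maximin share (Hosseini et al., 2022; Akrami et al., 2023b). Precursors of Lemma 3.3 are noted after its proof.

Better ratios are known through longer arguments. These include $3/4$ (Ghodsi et al., 2018; Garg and Taki, 2021; Akrami et al., 2023a), $7/9$ (Huang and Zhou, 2025), and $1-\varepsilon$ for sufficiently large $n$ (Feige and Grinberg, 2026; Lin et al., 2026). We claim no improvement in the ratio.

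## 2 Definitions and Notation

We write $[a,b]$ for the set of integers from $a$ to $b$, which is empty if $a>b$. The agents are $N=[1,n]$ and the goods are $M=[1,m]$. Agent $i$ has a value $v_i(g)\ge0$ for each good $g$, and $v_i(S)=\sum_{g\in S}v_i(g)$ for $S\subseteq M$. An *allocation* is a partition $(S_1,\dots,S_n)$ of $M$ in which agent $i$ receives $S_i$. Bundles may be empty.

**Definition 2.1.** The *maximin share* of agent $i$ is
$$\mu_i=\max_{(P_1,\dots,P_n)}\ \min_{1\le t\le n} v_i(P_t),$$
where the maximum ranges over the partitions of $M$ into $n$ bundles.

Goods that are worth $0$ to everyone change neither the maximin shares nor the value of any bundle. Adding such goods if necessary, we assume that $m\ge 2n$.

## 3 Warmup: Ordered Instances and an Explicit Upper Bound

An instance is *ordered* if $v_i(1)\ge v_i(2)\ge\dots\ge v_i(m)$ for every agent $i$. Any instance has an ordered version, in which agent $i$ values good $g$ at $v_i^{\uparrow}(g)$, the $g$th largest of her original values. The maximin shares are the same in both, as each depends only on the agent's multiset of values.

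**Lemma 3.1** (Bouveret and Lemaître, 2016). *Any allocation $(T_1,\dots,T_n)$ of the ordered version can be turned into an allocation $(S_1,\dots,S_n)$ with $v_i(S_i)\ge v_i^{\uparrow}(T_i)$ for all $i$. After sorting, this takes $O(nm)$ steps.*

*Proof.* For $g=1,\dots,m$, let the agent $i$ with $g\in T_i$ pick her favorite remaining good in the original instance. Only $g-1$ goods are gone, so her pick is worth at least $v_i^{\uparrow}(g)$. Each agent scans her sorted list once. ∎

From now on the instance is ordered. The following quantity will take the place of the maximin share.

**Definition 3.2.** For $1\le j\le k\le n$, let $W_{jk}=[j,k]\cup[2n-k+1,\,m]$. For each agent $i$, let
$$\beta_i=\min_{1\le j\le k\le n}\ \frac{v_i(W_{jk})}{k-j+1}.$$

To read the formula, imagine that $j-1$ agents leave with one good each from $[1,j-1]$, and $n-k$ agents leave with two goods each from $[k+1,2n-k]$. Then $W_{jk}$ is what remains for the other $k-j+1$ agents.

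**Lemma 3.3.** *For every agent $i$, we have $\mu_i\le\beta_i$.*

*Proof.* Fix $j\le k$, and let $r=k-j+1$ and $H=[j,2n-k]$, so that $|H|=r+2(n-k)$. In a partition attaining $\mu_i$, at least $n-j+1=r+(n-k)$ bundles avoid $[1,j-1]$. Among these, choose $r$ bundles with the fewest goods of $H$.

The chosen bundles hold at most $r$ goods of $H$ in total. This is clear if each holds at most one. If one of them holds two or more, then so do $n-k$ unchosen bundles, which leaves at most $|H|-2(n-k)=r$.

These goods are worth at most $v_i([j,k])$, because $[j,k]$ consists of the $r$ best goods of $H$. All other goods in the chosen bundles lie in $[2n-k+1,m]$. Hence $r\mu_i\le v_i(W_{jk})$. ∎

Special cases of this bound are familiar. The term $j=1$, $k=n$ is the proportional share $v_i(M)/n$. The minimum of the terms with $k=n$ is the truncated proportional share of Babaioff et al. (2022). For normalized instances, the case $j=1$ is equivalent to a lemma of Akrami et al. (2023b). The general inequality can also be derived by iterating the two reductions of Garg et al. (2019), which the direct count avoids.

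**Example 1.** Let $n=3$, and let the values of agent $i$ be $20,6,5,5,1,1$. Her proportional share is $38/3$. The minimum in Definition 3.2 is attained by $W_{22}=\{2,5,6\}$, so $\beta_i=8$. Here the bound is exact, as the partition $(\{1\},\{2,5,6\},\{3,4\})$ shows.

## 4 A Strongly Polynomial Time 2/3-approximation

We now prove the main theorem. It implies the guarantee of Amanatidis et al. (2017) for all $\varepsilon>0$ at once.

**Theorem 4.1.** *For any $n$ agents with additive valuations over $m$ goods, an allocation $(S_1,\dots,S_n)$ with*
$$v_i(S_i)\ge\tfrac23\,\mu_i\qquad\text{for all } i\in N$$
*can be computed in strongly polynomial time, using $O(nm\log m+n^3)$ arithmetic operations and comparisons.*

Call the goods $n+1,\dots,m$ *fillers*. An agent is *waiting* until she receives a bag. Agent $i$ *accepts* a bag $B$ if $v_i(B)\ge\frac23\beta_i$, and *rejects* it otherwise. The numbers $\beta_i$ are computed once and never change.

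> **Algorithm 1** (for ordered instances)
>
> For $t=n,n-1,\dots,1$:
>
> 1. Open the bag $B_t=\{t\}$.
> 2. While all waiting agents reject $B_t$, add to it the unused filler of smallest index.
> 3. Give $B_t$ to a waiting agent who accepts it.
>
> Finally, give any unused fillers to an arbitrary agent.

The only thing to check is that step 2 can always be carried out.

**Lemma 4.2.** *Algorithm 1 never needs a filler when none is left.*

Before the proof, we describe how the argument differs from that of Garg et al. (2019).

***One rule.*** Even in its most economical form, their algorithm allocates in three ways: a single valuable good, the pair $\{n,n+1\}$ of the current instance, or a filled bag once neither reduction applies. Each reduction needs a proof that the other agents' maximin partitions can be repaired, and an induction carries the guarantee through the reduced instances. Algorithm 1 only fills bags. Maximin partitions appear only in Lemma 3.3, where they are never modified.

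***Fixed thresholds.*** Their algorithm estimates the maximin shares by proportional shares, which it must recompute as the instance shrinks. Here the one count in Lemma 3.3 replaces the proportional bound, both reduction lemmas, the rescaling and the induction. What we keep is their estimate of the value of a bag, applied to a suitable range of rounds.

*Proof of Lemma 4.2.* Suppose that no filler is left and all waiting agents reject the current bag $B_j$. Fix a waiting agent $i$. Let $B_k$ be the first bag in the sequence $B_n,B_{n-1},\dots,B_j$ that has at least two fillers, and put $k=j$ if there is no such bag. The $n-k$ bags before $B_k$ took at most one filler each, hence no filler beyond $2n-k$. Therefore
$$W_{jk}\subseteq B_j\cup\dots\cup B_k. \tag{1}$$

We claim that each of these $k-j+1$ bags is worth less than $\beta_i$ to agent $i$. This holds for $B_j$, which she rejects, so let $j<t\le k$.

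- If $B_t$ has no filler, then $v_i(B_t)=v_i(t)\le v_i(j)\le v_i(B_j)<\frac23\beta_i$.
- Otherwise, let $g$ be the last filler of $B_t$. Since $k>j$, the bag $B_k$ has at least two fillers, so agent $i$ rejected the pair formed by its first two goods. Each of them is worth at least $v_i(g)$, so $v_i(g)<\frac13\beta_i$. She also rejected $B_t\setminus\{g\}$, so $v_i(B_t)<\frac23\beta_i+\frac13\beta_i=\beta_i$.

By (1), we get $v_i(W_{jk})<(k-j+1)\beta_i$, contrary to the definition of $\beta_i$. ∎

*Proof of Theorem 4.1.* Run Algorithm 1 on the ordered version of the instance. By Lemma 4.2, every agent $i$ receives value at least $\frac23\beta_i$, which is at least $\frac23\mu_i$ by Lemma 3.3. Lemma 3.1 transfers this guarantee to the original goods.

Sorting takes $O(nm\log m)$ operations. With prefix sums, computing all the $\beta_i$ takes $O(nm+n^3)$. Each good enters a bag at most once, so Algorithm 1 takes $O(nm)$. Every number used is a sum of input values times a ratio of integers of size $O(n)$, so for rational inputs all bit lengths are polynomial. ∎

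The proof of Lemma 4.2 has a little slack, because the last bag is worth less than $\frac23\beta_i$ rather than just less than $\beta_i$. Using this slack recovers the ratio of Barman and Krishnamurthy (2020).

**Corollary 4.3.** *Theorem 4.1 holds with $\alpha=\frac{2n}{3n-1}$ in place of $\frac23$.*

*Proof.* Let agent $i$ accept the bags worth at least $\alpha\beta_i$. The proof of Lemma 4.2 now gives $v_i(B_j)<\alpha\beta_i$, and $v_i(B_t)<\frac32\alpha\beta_i$ for $j<t\le k$. With $r=k-j+1\le n$, inclusion (1) yields the same contradiction:
$$v_i(W_{jk})<\frac{3r-1}{2}\,\alpha\beta_i=\frac{3rn-n}{3n-1}\,\beta_i\le r\beta_i .$$
The rest of the proof is unchanged. ∎

No algorithm can guarantee a larger fraction of $\beta_i$. Take $3n-1$ goods, each worth $1$ to everyone. The term of Definition 3.2 for $(j,k)$ is $1+\frac{n-1+k}{k-j+1}$, which is smallest at $j=1$, $k=n$. So $\beta_i=(3n-1)/n$, while in any allocation some agent gets value at most $2=\alpha\beta_i$.

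## 5 Conclusions

The $2/3$ guarantee follows from two facts about one explicit number: $\beta_i$ is at least the maximin share, and one pass of bag filling delivers two thirds of it. The last example shows that the ratio $2n/(3n-1)$ is the limit of this benchmark. A natural question is whether a sharper formula, perhaps one that also sets aside triples of goods, gives an equally short proof of the $3/4$ guarantee.
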